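\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ten}{\otimes}
\newcommand{\inv}{^{-1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[$H_D$-Quantum Vertex Algebras as Twists]{$H_D$-Quantum Vertex
  Algebras as Bicharacter Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Anguelova and Bergvelt construct an $H_D$-quantum vertex algebra from a
  bicharacter on a commutative and cocommutative bialgebra. We extend their
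  construction to a twisting operation on arbitrary $H_D$-quantum vertex
  algebras, and we prove a converse. In a nondegenerate algebra the
  translation map is necessarily abelian. If the algebra is also finitely
  generated, then all poles of the translation map can be removed by a twist.
  When the polynomial part that remains is zero, the algebra is a twist of an
  Etingof--Kazhdan quantum vertex algebra. This part cannot always be removed.

  Among such algebras whose classical limit is a vertex algebra, those with
  abelian braiding are exactly the ones obtained from ordinary vertex algebras
  by a change of frame followed by a twist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The vertex operators that generate the Hall--Littlewood polynomials \cite{J}
are not translation covariant, and so they lie outside the theory of quantum
vertex operator algebras of Etingof and Kazhdan \cite{EK}. Anguelova and
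Bergvelt \cite{AB} introduced $H_D$-quantum vertex algebras to accommodate
them. Such an algebra $V$ has a singular multiplication $X_{z_1,z_2}$, a
braiding $S$, and a \emph{translation map} $T^\gamma$, which enters through the
axiom
\[
e^{\gamma D}X_{z_1,z_2}T^\gamma_{z_1,z_2}=X_{z_1+\gamma,z_2+\gamma}.
\]
The main theorem of \cite[\S22]{AB}, which builds on work of Borcherds
\cite{B}, produces such a structure from a bicharacter on a commutative and
cocommutative $H_D$-bialgebra. This paper is concerned with how far that
construction extends, and with how much of the theory it accounts for.

Several extensions are known. Anguelova \cite{A} replaced the bialgebra by a
Hopf superalgebra. In the translation covariant setting, twists by commuting
pseudoderivations already appear in \cite[\S1.8.2]{EK}. Jing, Kong, Li and Tan
\cite{JKLT} deform any vertex algebra that carries a compatible action and
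coaction of a cocommutative vertex bialgebra. Kong \cite[\S2]{K} extends their
method to quantum vertex algebras, using the twistors of Sun. In another
direction, Li \cite{L2} treats braidings with two spectral parameters by means
of quantum vertex $\C((t))$-algebras, which have no translation map. The
twisting theorems in these papers all go from a twist to an algebra. We know of
no earlier result that recovers a twist from an $H_D$-quantum vertex algebra.

Our first result, Theorem \ref{thm:twist}, is that \emph{any} $H_D$-quantum
vertex algebra $V$ can be twisted by an \emph{operator bicharacter} $F$. The
twist $V^F$ has multiplication $XF$. This contains the theorem of \cite{AB},
and it also applies to affine vertex algebras. The idea is the familiar one of
an abelian Drinfeld twist \cite{R}, and we present this theorem as a common
extension of the constructions in \cite{AB} and \cite[\S1.8.2]{EK}.

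The main results go in the opposite direction. Let $V$ be nondegenerate in the
sense of \cite{EK}. Write $\alpha=\partial_\gamma T^\gamma|_{\gamma=0}$, and let
$\omega$ be the polynomial part of $\alpha$.
\begin{enumerate}
\item The translation map is abelian (Theorem \ref{thm:abelian}). So the
  commutativity that is built into the bicharacter construction is forced by
  the axioms, however noncommutative the braiding may be.
\item If $V$ is finitely generated, then $V=W^F$, where the translation map of
  $W$ is the polynomial $\exp\int_0^\gamma\omega_{z_1+s,z_2+s}\,ds$. If
  $\omega=0$, then $W$ is of Etingof--Kazhdan type (Theorem \ref{thm:main}).
  Nothing more is assumed about the braiding or about the limit $t\to0$.
\item If $V$ is finitely generated and its classical limit is a vertex algebra,
  then $S$ is abelian if and only if $V$ comes from an ordinary vertex algebra
  by a change of frame $Y(a,x)\mapsto Y(G(x)a,x)$ and a twist (Theorem
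  \ref{thm:classification}).
\end{enumerate}

One would like to say that every nondegenerate, finitely generated
$H_D$-quantum vertex algebra is a twist of one of Etingof--Kazhdan type. This is
false. Proposition \ref{prop:counter} gives a counterexample, and Theorem
\ref{thm:main} identifies the exact obstruction when $T\equiv1$ modulo $t$. We
do not classify the algebras with polynomial translation map and nonabelian
braiding, and we do not know whether finite generation is needed in (2).

The paper has three parts. Sections \ref{sec:def}--\ref{sec:twist} contain the
definitions and the twisting theorem. In Sections
\ref{sec:nondeg}--\ref{sec:main} we derive the consequences of nondegeneracy and
remove the poles of the translation map, first at the origin and then on the
diagonal. Sections \ref{sec:frame}--\ref{sec:examples} treat the polynomial part
and give examples. They include a proof that the trigonometric $r$-matrix in
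multiplicative variables cannot be quantized within this theory. A technical
lemma is proved in the Appendix.

\section{$H_D$-Quantum Vertex Algebras}
\label{sec:def}

Let $k=\C[[t]]$. All $k$-modules are taken to be topologically free, so that
$V=\bar V[[t]]$, where a bar denotes reduction modulo $t$. Tensor products are
completed. For a complex vector space $\cM$ we put
$V\ten\cM=(\bar V\ten\cM)[[t]]$. An \emph{$\cM$-valued operator} is a $k$-linear
map $V^{\ten2}\to V^{\ten2}\ten\cM$. We use the notation
\[
u=z_1-z_2,\qquad \cO=\C[z_1^{\pm1},z_2,u\inv]=\C[z_1^{\pm1},u^{\pm1}],\qquad
\partial=\partial_1+\partial_2,
\]
where $\partial_1,\partial_2$ are the partial derivatives in the coordinates
$z_1,z_2$. Thus $\partial$ is the derivative in $z_1$ at fixed $u$. We
abbreviate $B_{z_1,z_2}$ to $B_z$ and $B_{z_1+\gamma,z_2+\gamma}$ to
$B_{z+\gamma}$. With $\tau$ the flip, $B^\tau_z=\tau B_{z_2,z_1}\tau$. The
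expansion in the region $|z_1|>|z_2|$ is $i_{z_1;z_2}$.

\begin{defn}[\cite{AB}]\label{defn:qva}
  An \emph{$H_D$-quantum vertex algebra} is a $k$-module $V$ with a vector $1$,
  an endomorphism $D$, a $k$-linear map
  \[
  X_z\colon V^{\ten2}\to\bar V[[z_1,z_2]][z_1\inv,u\inv][[t]],
  \]
  an $\cO[z_2\inv]$-valued operator $S$, and an
  $\cO[\gamma,(z_1+\gamma)\inv]$-valued operator $T^\gamma$. Write
  $Y_x=X_{x,0}$ and $Y(a,x)b=Y_x(a\ten b)$. The axioms are as follows, where $B$
  stands for each of $S$ and $T^\gamma$.
  \begin{description}
  \item[(Vacuum)] $X_z(a\ten1)=e^{z_1D}a$, $X_z(1\ten a)=e^{z_2D}a$, and $B$
    fixes $a\ten1$ and $1\ten a$.
  \item[(Covariance)] $X_z(1\ten D)=\partial_2X_z$ and
    $e^{\gamma D}X_zT^\gamma_z=X_{z+\gamma}$.
  \item[(Yang--Baxter)]
    $B^{12}_{z_1,z_2}B^{13}_{z_1,z_3}B^{23}_{z_2,z_3}
    =B^{23}_{z_2,z_3}B^{13}_{z_1,z_3}B^{12}_{z_1,z_2}$.
  \item[(Hexagons)] With $B$ expanded in nonnegative powers of $w_1,w_2$,
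    \begin{equation}\label{eq:hex}
      \begin{aligned}
        B_z(X_w\ten1)&=(X_w\ten1)B^{23}_{z_1+w_2,z_2}B^{13}_{z_1+w_1,z_2},\\
        B_z(1\ten X_w)&=(1\ten X_w)B^{12}_{z_1,z_2+w_1}B^{13}_{z_1,z_2+w_2}.
      \end{aligned}
    \end{equation}
  \item[(Group Properties)] $SS^\tau=1$, $T^0=1$, and
    $T_z^{\gamma_1}T^{\gamma_2}_{z+\gamma_1}=T_z^{\gamma_1+\gamma_2}$.
  \item[(Locality)] For all $a,b\in V$ and $n\ge0$ there is an $N$ such that
    $u^NL(a\ten b\ten c)\equiv0$ modulo $t^n$ for all $c\in V$, where
    \[
    L=Y_{z_1}(1\ten Y_{z_2})-Y_{z_2}(1\ten Y_{z_1})\,
    i_{z_2;z_1}S^{12}_{z_2,z_1}\tau^{12}.
    \]
  \end{description}
\end{defn}

\begin{remark}
  In \cite{AB} the maps $S$ and $T^\gamma$ are called $S^{(\tau)}$ and
  $S^{(\gamma)}$. The first hexagon is printed there with $w_1$ and $w_2$
  interchanged in the subscripts of $B$. This is a misprint, since inserting the
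  vacuum would make $B$ independent of $z_1$. The version above agrees with
  \cite[\S7]{AB} and with \cite{EK}.
\end{remark}

Call an operator \emph{multiplicative} if it fixes $a\ten1$ and $1\ten a$ and
satisfies \eqref{eq:hex}. Call it a \emph{biderivation} if it kills these vectors
and satisfies \eqref{eq:hex} with the product of the two $B$'s on each right
hand side replaced by their sum. A shift by $w$ in $z_i$ is $e^{w\partial_i}$.
So biderivations make sense with values in any $\C[\partial_1,\partial_2]$-module,
and they are preserved by module maps. For operators of either kind, inserting
the vacuum in the hexagons gives
\begin{equation}\label{eq:cov}
  B(D\ten1)=(D\ten1+\partial_1)B,\qquad B(1\ten D)=(1\ten D+\partial_2)B.
\end{equation}
In particular the remaining covariance axiom of \cite{AB} holds. We also use
braided symmetry \cite[Lemma 8.1]{AB}:
\begin{equation}\label{eq:sym}
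  X_zS_z=X_{z_2,z_1}\tau .
\end{equation}

The \emph{generator} of the translation map is
$\alpha=\partial_\gamma T^\gamma|_{\gamma=0}$. Differentiating the axioms shows
that $\alpha$ is an $\cO$-valued biderivation and that
\begin{equation}\label{eq:gen}
  \partial_\gamma T^\gamma_z=T^\gamma_z\alpha_{z+\gamma},\qquad
  (\partial-D)X=X\alpha .
\end{equation}

We say that $V$ is \emph{of EK type} if $T=1$ and $\partial S=0$. Then $S$ is a
function of $z_1-z_2$, and $(Y,D,1,S)$ satisfies the axioms of a quantum vertex
operator algebra \cite[\S\S1.3, 1.4]{EK}, except that we do not insist on
$\bar S=1$. The algebras with $S=T=1$ are the ordinary ($t$-adic) vertex algebras
over $k$, with $X_z=e^{z_2D}Y_{z_1-z_2}$.

\begin{defn}
  The algebra $V$ is \emph{nondegenerate} if the $\C[z_1,z_2]$-linear extension
  of $\bar X$ to $\bar V^{\ten2}[z_1,z_2]$ is injective. It is \emph{finitely
    generated} if there are $b_1,\dots,b_r\in V$ such that no proper subspace of
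  $\bar V$ contains $1,\bar b_1,\dots,\bar b_r$ and is closed under the
  coefficients of $i_{z_1;z_2}\bar X$.
\end{defn}

Nondegeneracy is the two-point case of the condition in \cite[\S1.9]{EK}. Every
simple vertex operator superalgebra is nondegenerate \cite[Corollary 3.10]{L1}.
In particular the Hall--Littlewood algebra of \cite[\S25]{AB}, whose classical
limit is the lattice superalgebra of $\mathbb Z$, is nondegenerate and finitely
generated.

\section{Intermezzo on Components}
\label{sec:comp}

Let $B$ be an $\cM$-valued operator. Its \emph{first} and \emph{second
  components} are the endomorphisms
\[
a\mapsto(1\ten\mu\ten\ell)B(a\ten b),\qquad
a\mapsto(\mu\ten1\ten\ell)B(b\ten a)
\]
of $V$, where $b\in V$ and where $\mu\colon V\to k$ and $\ell\colon\cM\to\C$ are
linear. An endomorphism $f$ commutes with all first components if and only if
$f\ten1$ commutes with $B$, and similarly for the second components.

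Two operators \emph{commute strongly} if every component of one commutes with
every component of the other. An operator is \emph{abelian} if it commutes
strongly with itself.

\begin{lem}\label{lem:strong}
  If $B$ and $C$ commute strongly, then $B^{ij}$ and $C^{pq}$ commute for all
  positions $i\ne j$, $p\ne q$ and all choices of the variables.
\end{lem}

This is immediate unless $\{i,j\}=\{p,q\}$. That case is proved in the Appendix.
We use the lemma from now on without comment.

Write $E'$ for the commutant of a subset $E\subset\End_k(V)$. If $A$ is a
commutant, we say that $B$ is \emph{defined over} $A$ when its components lie in
$A$. This means that $B$ commutes with $f\ten1$ and $1\ten f$ for all $f\in A'$.
The property is therefore preserved by products, inverses, derivatives, shifts
and limits. By \eqref{eq:gen}, the Taylor coefficients of $T^\gamma$ are
polynomials in $\alpha$ and its derivatives. Hence $T^\gamma$ and $\alpha$ are
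defined over the same commutants.

\section{Operator Bicharacters and Twisting}
\label{sec:twist}

\begin{defn}
  An \emph{operator bicharacter} on $V$ is a multiplicative $\cO$-valued
  operator $F$ that has an $\cO$-valued inverse, is abelian, and commutes
  strongly with $S$ and $T^\gamma$.
\end{defn}

Three facts can be read off from \eqref{eq:hex}. The product of two strongly
commuting multiplicative operators is multiplicative. The operators $F\inv$,
$F^\tau$ and $F_{z+\gamma}$ are multiplicative. An operator that commutes
strongly with $F$ is multiplicative, or a biderivation, for $X$ if and only if it
is so for $XF$.

\begin{thm}[\textbf{Twisting}]\label{thm:twist}
  Let $F$ be an operator bicharacter on an $H_D$-quantum vertex algebra $V$. Then
  $1$, $D$ and
  \[
  X^F=XF,\qquad S^F=F\inv SF^\tau,\qquad
  (T^F)_z^\gamma=F_z\inv T_z^\gamma F_{z+\gamma}
  \]
  define an $H_D$-quantum vertex algebra $V^F$. Its generator is
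  $\alpha+F\inv\partial F$.
\end{thm}

\begin{proof}
  The vacuum axiom and the group properties are immediate. The first covariance
  axiom follows from \eqref{eq:cov} for $F$. The second reads
  $e^{\gamma D}X_zT_z^\gamma F_{z+\gamma}=X_{z+\gamma}F_{z+\gamma}$, which holds.
  In the Yang--Baxter equations the factors coming from $F$ commute with
  everything and cancel. The hexagons follow from the three facts above.

  For locality we work modulo $t^n$. Put $K=F^{13}_{z_1,0}F^{23}_{z_2,0}$. The
  second hexagon for $F$ gives
  \[
  Y^F_{z_1}(1\ten Y^F_{z_2})=Y_{z_1}(1\ten Y_{z_2})\,i_{z_1;z_2}KF^{12}_z .
  \]
  Interchanging $z_1$ and $z_2$ and using the definition of $S^F$, we find
  \[
  Y^F_{z_2}(1\ten Y^F_{z_1})\,i_{z_2;z_1}(S^F)^{12}_{z_2,z_1}\tau^{12}
  =Y_{z_2}(1\ten Y_{z_1})\,i_{z_2;z_1}S^{12}_{z_2,z_1}\tau^{12}KF^{12}_z .
  \]
  Given $a,b$, choose $N$ so large that $\xi=u^NF_z(a\ten b)$ has no pole at
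  $u=0$ and $L(\xi\ten c')=0$ for all $c'$. We must show that $LK(\xi\ten c)=0$
  for all $c$.

  Apply $F_{x,y}$ to $L(\xi\ten c')\ten c=0$ and use the first hexagon twice.
  This gives
  \[
  (L\ten1)F^{14}_{x+z_1,y}F^{24}_{x+z_2,y}F^{34}_{x,y}(\xi\ten c'\ten c)=0 .
  \]
  Since $F$ is invertible and $c',c$ are arbitrary, we may drop $F^{34}$. Clear
  denominators, put $x=y=0$, and cancel the resulting power of $z_1z_2$. Then
  \[
  (L\ten1)F^{14}_{z_1,0}F^{24}_{z_2,0}(\xi\ten c'\ten c)=0 .
  \]
  Write $K(\xi\ten c)=\sum\xi_j\ten e_j$ for a basis $e_j$ of $V$. The last
  identity says that $L(\xi_j\ten c')=0$ for all $j$ and all $c'$. Taking
  $c'=e_j$ and summing proves the claim.
\end{proof}

If $F$ and $G$ are strongly commuting operator bicharacters on $V$, then $G$ is
also one on $V^F$, and $(V^F)^G=V^{FG}$. In particular every twist can be undone.

\begin{cor}\label{cor:comodule}
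  Let $H$ be a commutative and cocommutative $H_D$-bialgebra. Let $r$ be an
  $H_D\ten H_D$-covariant bicharacter on $H$ such that $r$ and its inverse take
  values in $\cO[[t]]$. Suppose that $a\mapsto a'\ten a''$ is an $H$-comodule
  structure on $V$ which sends $1$ to $1\ten1$ and
  \[
  X_w(a\ten b)\quad\text{to}\quad
  X_w(a'\ten b')\ten(e^{w_1D}a'')(e^{w_2D}b'').
  \]
  Suppose also that $S$ and $T^\gamma$ commute with the coaction on each tensor
  factor. Then $F(a\ten b)=a'\ten b'\,r(a''\ten b'')$ is an operator bicharacter
  on $V$.
\end{cor}

\begin{proof}
  The components of $F$ have the form $a\mapsto a'\mu(a'')$ with $\mu\in H^*$.
  They commute with each other because $H$ is cocommutative, and with the
  components of $S$ and $T^\gamma$ by hypothesis. By covariance and
  multiplicativity of $r$,
  \[
  r_z\bigl((e^{w_1D}g)(e^{w_2D}h)\ten l\bigr)
  =r_{z_1+w_1,z_2}(g\ten l')\,r_{z_1+w_2,z_2}(h\ten l'')
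  \]
  for $g,h,l\in H$. This gives the first hexagon, and the second is symmetric.
  The inverse of $F$ comes from the inverse of $r$.
\end{proof}

The main theorem of \cite{AB} is the case $V=H$,
$X_w(a\ten b)=(e^{w_1D}a)(e^{w_2D}b)$, $S=T=1$. We work with operators rather
than comodules because components need not act locally finitely.

\begin{lem}\label{lem:exp}
  Let $\beta$ be an abelian $\cO$-valued biderivation that commutes strongly with
  $S$ and $T^\gamma$. If $\bar\beta$ is locally nilpotent, then $F=e^\beta$ is an
  operator bicharacter, and $F\inv\partial F=\partial\beta$. Conversely, the
  logarithm of an abelian multiplicative operator congruent to $1$ modulo $t$ is
  a biderivation.
\end{lem}

\begin{proof}
  The operator $\beta$ is locally nilpotent modulo every $t^n$, so $e^{\pm\beta}$
  converge. We have $\beta^j(X\ten1)=(X\ten1)(\beta^{13}+\beta^{23})^j$, with the
  shifts as in \eqref{eq:hex}, and the two summands commute. Summing the
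  exponential series gives the first hexagon, and the second is similar. For the
  converse, sum the logarithmic series instead.
\end{proof}

\section{First Consequences of Nondegeneracy}
\label{sec:nondeg}

In this section $V$ is nondegenerate. As in \cite[Proposition 1.11]{EK}, this
lets us cancel $X$. Indeed, suppose that $(X_w\ten1)\xi=0$, where
$\xi\in V^{\ten3}$ has coefficients rational in $w_1,w_2$ and some further
variables. If $\xi\neq0$, divide by a power of $t$, reduce modulo $t$ and clear
denominators. A suitable coefficient in the further variables and in the third
factor is then a nonzero element of $\ker\bar X$. So $\xi=0$.

\begin{lem}\label{lem:identities}
  Let $x,y,w_1,w_2$ be independent variables and put $x_i=x+w_i$. Then
  \begin{gather}
    [\alpha^{13}_{x_1,y}+\alpha^{23}_{x_2,y},\,S^{12}_w]=0,\qquad
    [\alpha^{31}_{y,x_1}+\alpha^{32}_{y,x_2},\,S^{12}_w]=0,\label{eq:I}\\
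    [\alpha^{12}_w,\,S^{23}_{x_2,y}S^{13}_{x_1,y}]=0,\qquad
    [\alpha^{12}_w,\,\alpha^{13}_{x_1,y}+\alpha^{23}_{x_2,y}]=0,\label{eq:II}\\
    \partial S=S\alpha^\tau-\alpha S.\label{eq:III}
  \end{gather}
\end{lem}

\begin{proof}
  Apply $\alpha_{x,y}$ to both sides of
  $X_wS_w\ten1=X_{w_2,w_1}\tau\ten1$, and put
  $C=\alpha^{13}_{x_1,y}+\alpha^{23}_{x_2,y}$. The left side becomes
  $(X_w\ten1)CS^{12}_w$. The right side becomes
  $(X_{w_2,w_1}\tau\ten1)C=(X_w\ten1)S_w^{12}C$. Cancelling $X$ gives the first
  identity in \eqref{eq:I}. The second follows in the same way from the second
  hexagon.

  Next let $B$ be $S$ or $\alpha$, and write the first hexagon as
  $B_{x,y}(X_w\ten1)=(X_w\ten1)\hat B$. The operator $\hat B$ is killed by
  $\partial_w-\partial_x$, where $\partial_w=\partial_{w_1}+\partial_{w_2}$. By
  \eqref{eq:gen} and \eqref{eq:cov},
  \[
  B_{x,y}(X_w\alpha_w\ten1)
  =(\partial_w-\partial_x-D\ten1)\bigl((X_w\ten1)\hat B\bigr)
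  =(X_w\ten1)\alpha^{12}_w\hat B .
  \]
  The left side also equals $(X_w\ten1)\hat B\alpha_w^{12}$. This proves
  \eqref{eq:II}.

  Finally, applying $\partial-D$ to \eqref{eq:sym} gives
  $X\alpha S+X\partial S=XS\alpha^\tau$, whence \eqref{eq:III}.
\end{proof}

\begin{thm}[\textbf{Commutativity}]\label{thm:abelian}
  The translation map of a nondegenerate $H_D$-quantum vertex algebra is abelian.
\end{thm}

\begin{proof}
  It suffices to show that $\alpha$ is abelian. Compose both sides of
  $\partial_\gamma T^\gamma=T^\gamma\alpha_{z+\gamma}$ with $X_w\ten1$ and use the
  first hexagon. Suppressing the variables, we get
  \[
  (X\ten1)(T^{23}\alpha^{23}T^{13}+T^{23}T^{13}\alpha^{13})
  =(X\ten1)T^{23}T^{13}(\alpha^{13}+\alpha^{23}).
  \]
  Cancelling $X$ and $T^{23}$ gives
  $[T^{\gamma,13}_{x_1,y},\alpha^{23}_{x_2+\gamma,y+\gamma}]=0$. Replace
  $(x_1,x_2,y,\gamma)$ by $(x_1+\gamma,x_2+\gamma,y+\gamma,-\gamma)$. Since
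  $T^{-\gamma}_{z+\gamma}=(T^\gamma_z)\inv$, we find that
  $\alpha^{23}_{x_2,y}$ commutes with $T^{\gamma,13}_{x_1,y}$. By \eqref{eq:gen}
  it then commutes with $\alpha^{13}_{x_1+\gamma,y+\gamma}$. The four arguments
  here are independent, so the second components of $\alpha$ commute with each
  other.

  The second hexagon shows in the same way that the first components commute with
  each other. The second identity in \eqref{eq:II} now reduces to
  $[\alpha^{12}_w,\alpha^{23}_{x_2,y}]=0$, again with independent arguments. So
  first components commute with second components.
\end{proof}

Write $\alpha=\sum\alpha_{ij}z_1^iu^j$. On each vector and modulo each $t^n$ this
sum is finite. There is a decomposition
\[
\cO=\cO_-\oplus\cO_\Delta\oplus\C[z_1,z_2],
\]
where $\cO_-$ is spanned by the $z_1^iu^j$ with $i<0$, and $\cO_\Delta$ by those
with $i\ge0$ and $j<0$. Each summand is stable under $\partial_1$ and
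$\partial_2$. Accordingly $\alpha$ is a sum of three biderivations,
\[
\alpha=\alpha_-+\alpha_\Delta+\omega .
\]
We call $\omega$ the \emph{polynomial part} of $\alpha$.

\begin{prop}\label{prop:central}
  The operators $\alpha_-$ and $\alpha_\Delta$ commute strongly with $S$.
\end{prop}

\begin{proof}
  Let $Z$ be the commutant of the components of $S$. Since $S^\tau=S\inv$, an
  endomorphism $f$ lies in $Z$ as soon as one of $f\ten1$ and $1\ten f$ commutes
  with $S$.

  In \eqref{eq:I} take $x_1,y,w_1,w_2$ as the independent variables. The operator
  $\alpha^{23}_{x_2,y}$ is regular along $x_1=0$ and along $x_1=y$. So
  $[\alpha^{13}_{x_1,y},S^{12}_w]$ is a polynomial in $x_1$ and $y$. Hence the
  first components of $\alpha_{ij}$ lie in $Z$ whenever $i<0$ or $j<0$. Likewise
  $[\alpha^{31}_{y,x_1},S_w^{12}]$ is regular along $x_1=y$. Hence the second
  components of $\alpha_{ij}$ lie in $Z$ whenever $j<0$.

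  In the first identity of \eqref{eq:II} take $w_1$, $w_1-w_2$, $x_1$, $y$ as the
  independent variables. Only $\alpha$ depends on $w_1$. So for each $i$ the
  operator $\sum_j\alpha^{12}_{ij}(w_1-w_2)^j$ commutes with
  $S^{23}_{x_2,y}S^{13}_{x_1,y}$. For $i<0$ we already know that it commutes with
  $S^{13}$, so it commutes with $S^{23}_{x_2,y}$. As $w_1-w_2$, $x_2$, $y$ are
  independent, the second components of $\alpha_{ij}$ lie in $Z$ for $i<0$.
\end{proof}

From now on let $A$ be the intersection of $Z$ with the double commutant of the
components of $\alpha$. It is a commutant, and it is commutative by Theorem
\ref{thm:abelian}. Operators defined over $A$ commute strongly with each other,
with $S$ and with $T^\gamma$. Both $\alpha_-$ and $\alpha_\Delta$ are defined over
$A$.

\section{Poles at the Origin}
\label{sec:origin}

We continue to assume that $V$ is nondegenerate. The rationality of $T^\gamma$
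restricts the coefficients of $\alpha$.

\begin{lem}\label{lem:units}
  We have $\alpha_{-1,j}=0$ for $j\ne0$. Modulo each $t^n$, the operator
  $m=\alpha_{-1,0}$ is diagonalizable with integer eigenvalues, and all other
  $\alpha_{ij}$ are locally nilpotent. If $\bar T=1$, then $m=0$.
\end{lem}

\begin{proof}
  The operator $E=T^{z_1-1}_{1,1-u}$ is $\cO$-valued, with inverse
  $T^{1-z_1}_{z_1,z_2}$. By \eqref{eq:gen} it satisfies $\partial E=E\alpha$. The
  coefficients of $E^{\pm1}$ generate a commutative algebra, by Theorem
  \ref{thm:abelian}. Let $\mathcal B$ be the quotient of this algebra by the
  annihilator of a vector in $V^{\ten2}/t^nV^{\ten2}$. Then $E$ defines a unit of
  $\mathcal B[z_1^{\pm1},u^{\pm1}]$.

  By the standard description of units in a Laurent polynomial ring, $\mathcal B$
  is a finite product of rings over each of which $E=cz_1^pu^q(1+\nu)$. Here $c$
  is a unit, $p$ and $q$ are integers, and $\nu$ has nilpotent coefficients. Over
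  such a factor
  \[
  \alpha=p/z_1+\partial\log(1+\nu).
  \]
  The second term has nilpotent coefficients and no terms in $z_1\inv$. This
  proves the first two statements. If $\bar T=1$, the eigenspaces of $m$ with
  $p\ne0$ vanish modulo $t$, and hence vanish.
\end{proof}

\begin{prop}\label{prop:origin}
  There is an operator bicharacter $F_-$ defined over $A$ with
  $F_-\inv\partial F_-=\alpha_-$. If $\bar T=1$, then $\bar F_-=1$.
\end{prop}

\begin{proof}
  The map $\partial\colon\cO_-\oplus\C[u^{\pm1}]\log z_1\to\cO_-$ is an
  isomorphism of $\C[\partial_1,\partial_2]$-modules. Applying its inverse to
  $\alpha_-$ gives a biderivation
  \[
  \beta=m\log z_1+\beta_1,\qquad
  \beta_1=\sum_{i\le-2}\sum_j\frac{\alpha_{ij}}{i+1}z_1^{i+1}u^j .
  \]
  Put $F_-=z_1^me^{\beta_1}$. By Lemma \ref{lem:units} this is an $\cO$-valued
  operator with $\cO$-valued inverse. It is defined over $A$ and has logarithmic
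  derivative $\alpha_-$. If $\bar T=1$, then $m=0$ and $\bar\beta_1=0$.

  It remains to check the hexagons. For a formal variable $\epsilon$, the series
  $e^{\epsilon\beta}$ satisfies them, as in Lemma \ref{lem:exp}. Evaluate a
  hexagon on a vector, reduce modulo $t^n$, and take a coefficient in $w_1,w_2$.
  By Lemma \ref{lem:units} each side is a finite sum
  $\sum_{p\in\mathbb Z}P_p(\epsilon)e^{\epsilon p\log z_1}$, where the $P_p$ are
  polynomials in $\epsilon$ with coefficients rational in $z_1,z_2$. The series
  $\epsilon^je^{\epsilon p\log z_1}$ are linearly independent over $\cO$. So the
  $P_p$ agree on the two sides, and we may put $\epsilon=1$.
\end{proof}

\section{Poles on the Diagonal}
\label{sec:diagonal}

On $\cO_\Delta$ the operator $\partial$ has a kernel, and no choice of primitive
commutes with both $\partial_1$ and $\partial_2$. We get around this by expanding
one tensor factor of $\alpha_\Delta$ in a basis and integrating only the other.
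In this section $V$ is finitely generated, with generators $b_1,\dots,b_r$.

Let $\cM$ be a complex vector space with an endomorphism $\delta$. An
\emph{$\cM$-valued derivation} is a $k$-linear map $J\colon V\to V\ten\cM$ such
that $J1=0$ and
\[
JX_w=X_w\bigl(e^{w_1\delta}J\ten1+1\ten e^{w_2\delta}J\bigr).
\]
This is a variant of the pseudoderivations of \cite[\S1.7]{EK}. The derivations
whose coefficients lie in a given commutant form a topologically free $k$-module
$\fd$.

\begin{lem}\label{lem:basis}
  Evaluation at the generators embeds $\fd/t\fd$ in $(\bar V\ten\cM)^r$. Let
  $J_\nu\in\fd$ lift a basis of $\fd/t\fd$. Suppose that $E$ is a $k$-module, and
  that $B\colon V\to E\ten V\ten\cM$ satisfies $(\mu\ten1)B\in\fd$ for every
  linear $\mu\colon E\to k$. Then $B=\sum_\nu e_\nu\ten J_\nu$ for unique
  $e_\nu\in E$ tending to zero.
\end{lem}

\begin{proof}
  The kernel of $\bar J$ contains $1$ and is closed under the coefficients of
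  $\bar X$. So a derivation that vanishes modulo $t$ on the generators is
  divisible by $t$ in $\fd$. This is the first statement. It follows that
  evaluation identifies $\fd$ with a direct summand of $(V\ten\cM)^r$. The
  hypothesis on $B$ says that $(Bb_1,\dots,Bb_r)$ lies in $E\ten\fd$. Expand it
  there in the basis $J_\nu$. The expansion holds on all of $V$, because
  derivations are determined by their values on the generators.
\end{proof}

\begin{prop}\label{prop:diagonal}
  Let $V$ be nondegenerate and finitely generated. There is an $\cO$-valued
  biderivation $\beta_\Delta$ defined over $A$ such that
  $\partial\beta_\Delta=\alpha_\Delta$ and $\bar\beta_\Delta$ is locally
  nilpotent. If $\bar T=1$, then $\bar\beta_\Delta=0$.
\end{prop}

\begin{proof}
  Take $\cM=\C[\lambda]$, with $\delta$ the multiplication by $\lambda$, and call
  the corresponding derivations \emph{currents}. The currents with coefficients
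  in $A$ form a $\C[\lambda]$-module $\fd$. By Lemma \ref{lem:basis}, $\fd/t\fd$ is
  a submodule of the free module $\bar V[\lambda]^r$. It is therefore free, since
  $\C[\lambda]$ is a principal ideal domain. Lift a $\C[\lambda]$-basis of it to
  currents $J_\nu=\sum_jJ_{\nu,j}\lambda^j$. For $\Psi\colon V\to V\ten\cO$ put
  \[
  \Psi*J_\nu=\sum_j\partial_2^j\Psi\ten J_{\nu,j}.
  \]
  If $\Psi$ is a derivation for $\delta=\partial_1$, then $\Psi*J_\nu$ is a
  biderivation.

  The space $\cO_\Delta$ is free over $\C[\partial_2]$, with basis $z_1^i/u$ for
  $i\ge0$. Identify it with $\C[z_1]\ten\C[\lambda]$, so that $\partial_2$ becomes
  $\lambda$. By the second hexagon, Lemma \ref{lem:basis} applies to
  $b\mapsto\alpha_\Delta(a\ten b)$, with $E=V\ten\C[z_1]$ and the basis
  $\lambda^lJ_\nu$. We obtain a unique expansion
  \[
  \alpha_\Delta=\sum_\nu\Phi_\nu*J_\nu,\qquad
  \Phi_\nu\colon V\to V\ten\cO_\Delta,
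  \]
  with $\Phi_\nu(a)\to0$ for each $a$. Insert this in the first hexagon for
  $\alpha_\Delta$ and compare coefficients of $J_\nu$. By uniqueness, each
  $\Phi_\nu$ is a derivation for $\delta=\partial_1$. Doing the same with
  $[f\ten1,\alpha_\Delta]=0$ for $f\in A'$ shows that $\Phi_\nu$ has coefficients
  in $A$. The $\Phi_\nu$ tend to zero on the generators, so they tend to zero
  uniformly.

  On $\C[u^{\pm1},z_2]\supset\cO_\Delta$ define
  $I(u^jz_2^l)=u^jz_2^{l+1}/(l+1)$. This map commutes with $\partial_1$, and
  $\partial I=1$. So each $I\Phi_\nu$ is again a derivation for $\partial_1$, and
  \[
  \beta_\Delta=\sum_\nu(I\Phi_\nu)*J_\nu
  \]
  is a biderivation over $A$ with $\partial\beta_\Delta=\alpha_\Delta$. If
  $\bar T=1$, then all $\bar\Phi_\nu$ vanish and the proof is complete.

  In general we must choose the basis so that $\bar\beta_\Delta$ is locally
  nilpotent. Only finitely many $\bar\Phi_\nu$ are nonzero, say those with
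  $1\le\nu\le q$. Let $\cN\subset A$ be the ideal of elements that act locally
  nilpotently on $\bar V$. In the $\C[\lambda]$-span of $J_1,\dots,J_q$, the
  currents with coefficients in $\cN$ form a submodule with torsion-free quotient.
  After a change of basis we may therefore assume that $J_1,\dots,J_p$ have
  coefficients in $\cN$, and that $J_{p+1},\dots,J_q$ are independent over
  $\C[\lambda]$ modulo $\cN$.

  For a finite set $\Sigma\subset\bar V$, let $A_\Sigma$ be the quotient of
  $A/\Ann\Sigma$ by its nilradical. Then $\cN$ is the intersection of the kernels
  of the maps $A\to A_\Sigma$. The relations among the images of
  $J_{p+1},\dots,J_q$ in $A_\Sigma[\lambda]$ form a direct summand of
  $\C[\lambda]^{q-p}$. These summands decrease as $\Sigma$ grows and have zero
  intersection, so they vanish for large $\Sigma$.

  By Lemma \ref{lem:units}, the image of $\alpha_\Delta$ in
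  $A_\Sigma\ten_\C A_\Sigma\ten\cO_\Delta$ has nilpotent coefficients. It is zero,
  because $A_\Sigma\ten_\C A_\Sigma$ is reduced. Since $\cO_\Delta$ is free over
  $\C[\partial_2]$, the images of $\Phi_{p+1},\dots,\Phi_q$ in
  $A_\Sigma\ten\cO_\Delta$ vanish for all large $\Sigma$. So these $\Phi_\nu$ have
  coefficients in $\cN$. Thus $\bar\beta_\Delta$ is a locally finite sum of
  commuting terms, each with one tensor factor in $\cN$. It is locally nilpotent.
\end{proof}

\section{Reduction to a Polynomial Translation Map}
\label{sec:main}

We can now collect the results of the last three sections.

\begin{thm}[\textbf{Untwisting}]\label{thm:main}
  Let $V$ be a nondegenerate, finitely generated $H_D$-quantum vertex algebra,
  and let $\omega$ be the polynomial part of its generator.
  \begin{enumerate}
  \item There are an $H_D$-quantum vertex algebra $W$ and an operator bicharacter
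    $F$ on $W$ such that $V=W^F$, and such that the translation map of $W$ is the
    $\C[z_1,z_2,\gamma]$-valued operator
    \[
    T_W^\gamma=\exp\int_0^\gamma\omega_{z+s}\,ds .
    \]
  \item If $\omega=0$, then $W$ is of EK type.
  \item Suppose that $\bar T=1$. Then one can take $\bar F=1$ in \textup{(1)}.
    Moreover, $V=U^G$ for some $U$ of EK type and some $G$ with $\bar G=1$ if and
    only if $\omega=\partial\beta_0$ for an abelian $\C[z_1,z_2]$-valued
    biderivation $\beta_0$ that vanishes modulo $t$ and commutes strongly with $S$
    and $T^\gamma$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Put $F=F_-e^{\beta_\Delta}$. By Propositions \ref{prop:origin} and
  \ref{prop:diagonal} and Lemma \ref{lem:exp}, this is an operator bicharacter on
  $V$ with $F\inv\partial F=\alpha-\omega$. Let $W$ be the twist of $V$ by $F\inv$.
  Then $V=W^F$, and $W$ has generator $\omega$. Since $\omega$ is abelian, the
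  solution of \eqref{eq:gen} is the stated exponential. It is polynomial by Lemma
  \ref{lem:units}. This proves (1).

  Twisting preserves nondegeneracy, because $\bar F$ is invertible over $\cO$. If
  $\omega=0$, then \eqref{eq:III} for $W$ gives $\partial S_W=0$. This proves (2).

  Now let $\bar T=1$, so that $\bar F=1$. If $\beta_0$ is as in (3), its components
  commute with those of $\alpha$, and hence with $A$. So $G=Fe^{\beta_0}$ is an
  operator bicharacter with $G\inv\partial G=\alpha$. The twist of $V$ by $G\inv$
  has generator zero, and it is of EK type as in (2). Conversely, let $V=U^G$ as in
  (3). Then $G$ is also an operator bicharacter on $V$, so $\log G$ is a
  biderivation of $V$, with $\partial\log G=\alpha$. Take for $\beta_0$ the
  polynomial part of $\log G$.
\end{proof}

\begin{remark}
  The condition $\omega=0$ holds whenever the matrix coefficients of $\alpha$ are
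  sums of homogeneous functions of negative degree. This is the case in the
  Hall--Littlewood example.
\end{remark}

\section{Change of Frame}
\label{sec:frame}

There is a second way to produce a translation map. It changes $D$, and replaces
each field by a polynomial combination of the old ones. A \emph{polynomial
  derivation} $f(x)$ is a $\C[x]$-valued derivation for $\delta=d/dx$. Inserting
the vacuum shows that $f(x)e^{wD}=e^{wD}f(x+w)$.

Let $V$ have $S=1$. Let $f_\nu(x)$ and $g_\nu(x)$ be polynomial derivations whose
coefficients commute with each other and with the components of $T^\gamma$. Assume
that the $f_\nu$ are divisible by $t$ and tend to zero, and that the biderivation
\[
\sigma=\sum_\nu f_\nu(z_1)\ten g_\nu(z_2)
\]
satisfies $\sigma^\tau=\sigma$. Put
\[
Q(x)=\frac12\sum_\nu f_\nu(x)g_\nu(x),\qquad G(x)=\exp\int_0^xQ(s)\,ds .
\]

\begin{prop}[\textbf{Change of frame}]\label{prop:frame}
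  The data
  \begin{gather*}
    \tilde D=D+Q(0),\qquad \tilde X_z=X_z\bigl(G(z_1)\ten G(z_2)\bigr),\\
    \tilde S=1,\qquad
    \tilde T^\gamma_z=T_z^\gamma\exp\Bigl(-\int_0^\gamma\sigma_{z+s}\,ds\Bigr)
  \end{gather*}
  define an $H_D$-quantum vertex algebra, with fields $\tilde Y(a,x)=Y(G(x)a,x)$.
  The operation is undone by the change of frame given by $-f_\nu$ and $g_\nu$.
\end{prop}

\begin{proof}
  From $Q(0)e^{xD}=e^{xD}Q(x)$ we get $e^{x\tilde D}=e^{xD}G(x)$, and so
  $G(x)\tilde D=(D+\partial_x)G(x)$. These two formulas give the vacuum axiom and
  the first covariance axiom. Applying the derivation rule twice and using
  $\sigma^\tau=\sigma$, we find
  \[
  Q(s)X_z=X_z\bigl(Q(s+z_1)\ten1+1\ten Q(s+z_2)+\sigma_{z+s}\bigr).
  \]
  Integrate from $0$ to $\gamma$ and exponentiate. This gives
  \[
  G(\gamma)\tilde X_z=X_z\bigl(G(z_1+\gamma)\ten G(z_2+\gamma)\bigr)
  \exp\int_0^\gamma\sigma_{z+s}\,ds .
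  \]
  Hence
  \[
  e^{\gamma\tilde D}\tilde X_z\tilde T^\gamma_z
  =e^{\gamma D}X_zT_z^\gamma\bigl(G(z_1+\gamma)\ten G(z_2+\gamma)\bigr)
  =\tilde X_{z+\gamma}.
  \]
  The operator $\tilde T^\gamma$ is multiplicative for $X$ and commutes with $G$ in
  each factor, so it is multiplicative for $\tilde X$. The Yang--Baxter equation
  and the group properties hold because $\sigma$ is abelian and commutes strongly
  with $T^\gamma$. Locality holds because $G(x)a$ is a polynomial in $x$ modulo each
  $t^n$. Finally, $f_\nu$ and $g_\nu$ commute with $G$, so they remain derivations
  for $\tilde X$. This gives the last statement.
\end{proof}

\section{Abelian Braidings}
\label{sec:abelian}

\begin{lem}\label{lem:ST}
  Let $V$ be nondegenerate, with $S$ abelian and $\bar S=1$. Then $S$ commutes
  strongly with $T^\gamma$.
\end{lem}

\begin{proof}
  Put $s=\log S$, so that $s^\tau=-s$. For distinct $i,j\in\{1,2,3\}$ let
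  \[
  s_{ij}=s^{ij}_{z_i,z_j}=-s_{ji},\qquad
  b_{ij}=(\alpha+\alpha^\tau)^{ij}_{z_i+x,z_j+x}=b_{ji}.
  \]
  By \eqref{eq:I} and \eqref{eq:II}, we have $[b_{ik}+b_{jk},s_{ij}]=0$ and
  $[b_{ij},s_{ik}+s_{jk}]=0$ for all distinct $i,j,k$. So $P_{ijk}=[b_{ij},s_{jk}]$
  is symmetric in $j,k$ and skew in $i,j$, which forces $P_{ijk}=0$. The four
  arguments of $b_{12}$ and $s_{23}$ are independent. Hence $\alpha+\alpha^\tau$
  commutes strongly with $S$. By \eqref{eq:III}, so does
  \[
  \alpha+S\inv\alpha S=\alpha+\alpha^\tau-S\inv\partial S .
  \]
  Let $f$ be a component of $S$, and let $C$ be the commutator of $f\ten1$, or of
  $1\ten f$, with $\alpha$. Then $C+S\inv CS=0$. Since $\bar S=1$, this implies
  $C=0$.
\end{proof}

\begin{thm}[\textbf{Classification}]\label{thm:classification}
  Let $V$ be a nondegenerate, finitely generated $H_D$-quantum vertex algebra with
  $\bar S=\bar T=1$. The following are equivalent.
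  \begin{enumerate}
  \item The braiding of $V$ is abelian.
  \item $V$ is obtained from an ordinary vertex algebra over $k$ by a change of
    frame followed by a twist.
  \end{enumerate}
\end{thm}

\begin{proof}
  In case (2) the braiding is $F\inv F^\tau$, which is abelian.

  Assume (1). By Lemma \ref{lem:ST} and Theorem \ref{thm:abelian}, the double
  commutant $R$ of the components of $S$ and $\alpha$ is commutative. All operators
  below are defined over $R$. Write $V=W^F$ as in Theorem \ref{thm:main}, with
  $\bar F=1$, and let $s=\log S_W$. This is a biderivation, and \eqref{eq:III} gives
  $\partial s=\omega^\tau-\omega$, a polynomial. As $\partial$ raises the order of a
  pole along $z_2=0$, the operator $s$ is $\cO$-valued.

  So we can twist $W$ by $e^{s/2}$. The result $W_1$ has braiding
  $e^{-s/2}e^se^{s^\tau/2}=1$, and its generator is
  \[
  \sigma=\omega+\tfrac12\partial s=\tfrac12(\omega+\omega^\tau).
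  \]
  The algebra $W_1$ has the same classical limit as $V$, so it is finitely
  generated. Apply Lemma \ref{lem:basis} to $b\mapsto\sigma(a\ten b)$, using
  polynomial derivations with coefficients in $R$. This gives
  $\sigma=\sum f_\nu(z_1)\ten g_\nu(z_2)$. As in the proof of Proposition
  \ref{prop:diagonal}, uniqueness shows that the $f_\nu$ are polynomial derivations
  with coefficients in $R$, are divisible by $t$, and tend to zero. The
  corresponding change of frame turns $W_1$ into an algebra with $S=T=1$, that is,
  into a vertex algebra over $k$. Undoing these steps gives (2).
\end{proof}

\section{Examples}
\label{sec:examples}

We begin with examples that do not live on a bialgebra.

\begin{example}
  Let $U$ be a vertex algebra over $\C$. Let $h^1,\dots,h^l\in U$ be vectors whose
  modes $h^i_{(n)}$, $n\ge0$, commute. For instance, $U$ may be an affine vertex
  algebra and the $h^i$ a basis of a Cartan subalgebra. By the commutator formula,
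  the series $\sum_nh^i_{(n)}\lambda^n/n!$ are currents. So for any
  $\phi_{ij}\in t\cO[[t]]$ the operator
  \[
  \beta=\sum_{i,j}\sum_{m,n\ge0}h^i_{(m)}\ten h^j_{(n)}\,
  \frac{\partial_1^m\partial_2^n\phi_{ij}}{m!\,n!}
  \]
  is an abelian biderivation of $U[[t]]$. The twist by $e^\beta$ is an
  $H_D$-quantum vertex algebra. Multiples of $\log(1-tz_2/z_1)$ give deformations
  of Hall--Littlewood type. When the $\phi_{ij}$ depend only on $z_1-z_2$ one
  recovers examples of the kind in \cite[\S1.8.2]{EK}.
\end{example}

Next we show that the polynomial part in Theorem \ref{thm:main} cannot always be
removed, and that the change of frame in Theorem \ref{thm:classification} cannot
be omitted.

\begin{prop}\label{prop:counter}
  Let $(U,Y_0,D_0)$ be a vertex algebra over $\C$ with $D_0\ne0$. Then $V=U[[t]]$
  is an $H_D$-quantum vertex algebra with $S=1$ and
  \[
  D=D_0+\tfrac t2D_0^2,\qquad Y(a,x)=Y_0(e^{txD_0^2/2}a,x),\qquad
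  T^\gamma=e^{-t\gamma D_0\ten D_0}.
  \]
  It is not a twist of any algebra with trivial translation map. If $U$ is the
  Heisenberg vertex algebra, then $V$ is nondegenerate and finitely generated.
\end{prop}

\begin{proof}
  The structure is the change of frame with $f=tD_0$ and $g=D_0$. Suppose that
  $V=W^F$ with $T_W=1$. Then $\alpha=F\inv\partial F$ commutes strongly with $F$.
  Since $\alpha=-tD_0\ten D_0$, the components of $F$ commute with $D_0$, and hence
  with $D$. Now \eqref{eq:cov} gives $\partial_1F=\partial_2F=0$. So $\alpha=0$, a
  contradiction. The last statement holds because the Heisenberg vertex algebra is
  simple and is generated by one vector.
\end{proof}

Theorem \ref{thm:abelian} also limits the braidings that can occur. Let
$\mathfrak g$ be a simple Lie algebra with Casimir tensor $\Omega$. Let
$U\neq\C$ be a nondegenerate affine vertex algebra of $\mathfrak g$. Following
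\cite[\S1.8]{EK}, a tensor $\rho=\sum_i a_i\ten b_i\,\phi_i(z_1,z_2)$ with
$a_i,b_i\in\mathfrak g$ acts on $U^{\ten2}$ as
\[
\hat\rho=\sum_i\sum_{m,n\ge0}(a_i)_{(m)}\ten(b_i)_{(n)}\,
\frac{\partial_1^m\partial_2^n\phi_i}{m!\,n!}.
\]

\begin{cor}
  Let $\rho=\frac{z_1+z_2}{2(z_1-z_2)}\Omega+\rho_0$, with
  $\rho_0\in\mathfrak g\ten\mathfrak g$ constant. No $H_D$-quantum vertex algebra
  with classical limit $U$ has $S\equiv1+t\hat\rho$ modulo $t^2$.
\end{cor}

\begin{proof}
  In such an algebra $\bar X\bar\alpha=0$ by \eqref{eq:gen}, so $\alpha=t\alpha_1$
  by nondegeneracy. By \eqref{eq:III},
  $\partial\hat\rho=\bar\alpha_1^\tau-\bar\alpha_1$, and this is abelian by Theorem
  \ref{thm:abelian}. But $\partial\rho=\Omega/u$. So the coefficient of $u\inv$ in
  $\partial\hat\rho$ is $\Omega$ acting by zero modes. Its components include
  $a_{(0)}$ for all $a\in\mathfrak g$, and these do not commute.
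\end{proof}

\begin{remark}
  Nondegeneracy cannot be dropped from Theorem \ref{thm:abelian}. Let
  $V=k1\oplus k^2$, with zero multiplication on $k^2$, and with $D=0$ and $S=1$.
  Let the matrix units $e_{ij}$ act on $k^2$ and kill $1$. Put
  $\rho=e_{11}\ten e_{12}-e_{12}\ten e_{11}$. Then $\rho$ solves the classical
  Yang--Baxter equation, and
  \[
  \rho^2=0,\qquad\rho^{12}\rho^{13}\rho^{23}=\rho^{23}\rho^{13}\rho^{12}=0 .
  \]
  So $T^\gamma=1+t\gamma\rho$ satisfies all the axioms, but it is not abelian.
\end{remark}

\appendix

\section{Strongly Commuting Operators}

We prove the remaining case of Lemma \ref{lem:strong}. Some care is needed because
an operator need not be a finite sum of tensor products of its components. After
taking coefficients, and replacing $C$ by $\tau C\tau$ if necessary, we have to
show that strongly commuting $B,C\in\End_k(V^{\ten2})$ commute.

Let $R$ be the commutant of the components of $B$. Then $B$ commutes with $f\ten g$
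for all $f,g\in R$, and the components of $C$ lie in $R$. Fix $a_0,b_0\in V$ and
write
\[
B(a_0\ten b_0)=\sum_{i\ge1}a_i\ten b_i,\qquad a_i\to0,\quad b_i\to0 .
\]
This is possible because the power of $t$ in each term can be shared between the
two factors. Let $\tilde V$ be the topologically free module of sequences in $V$
that tend to zero. It contains $\mathbf a=(a_i)_{i\ge0}$ and
$\mathbf b=(b_i)_{i\ge0}$. Let $N_1$ and $N_2$ be the smallest closed submodules of
$\tilde V$ with torsion-free quotient that contain $R\mathbf a$ and $R\mathbf b$
respectively. They are direct summands of $\tilde V$.

Elements of $\tilde V\ten\tilde V$ are double sequences $y=(y_{ij})$ in $V^{\ten2}$
that tend to zero. Define a $k$-linear map by
\[
\Lambda(y)=By_{00}-\sum_{i\ge1}y_{ii}.
\]
It vanishes on $f\mathbf a\ten g\mathbf b$ for all $f,g\in R$. By continuity and the
absence of torsion, it vanishes on $N_1\ten N_2$.

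Now take $y_{ij}=C(a_i\ten b_j)$. Applying a linear functional to the second factor
of $y$ gives $f\mathbf a$, where $f$ is a convergent sum of components of $C$, so
that $f\in R$. Hence $y\in N_1\ten\tilde V$. In the same way
$y\in\tilde V\ten N_2$. So $y\in N_1\ten N_2$, and
\[
0=\Lambda(y)=BC(a_0\ten b_0)-CB(a_0\ten b_0).
\]
As $a_0$ and $b_0$ were arbitrary, $B$ and $C$ commute.\qed

\end{document}
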